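\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp localization of favorite points]
{Sharp localization of favorite points\\ for diffusion in a Brownian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheliotis proved that, up to a time change, the favorite point at time $t$ of a diffusion in a Brownian potential eventually stays within distance of order $(\log\log t)^{c}$, $c>6$, of the bottom of a valley determined by the potential. We show that the distance is in fact $\exp(-t^{1/2+o(1)})$. We determine its upper and lower almost sure envelopes by integral tests, and we find its limit law. We also obtain the limit law and both envelopes of the times at which the favorite point changes valley.
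\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a two-sided standard Brownian motion and, given $W$, let $X$ be the diffusion started at $0$ with generator
\[
\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).
\]
We write $\PP$ for the joint law of $W$ and $X$, and $L(t,x)$ for the jointly continuous occupation density of $X$. A \textbf{favorite point} at time $t$ is a maximizer of $L(t,\cdot)$. Let $F(t)$ be the smallest one; any other choice would do.

Brox \cite{Br} showed that at a large time $t$ the diffusion is likely to be near a point $b_{\log t}$, where $(b_r)_{r>0}$ is a step function of the environment, defined in Section \ref{defs}. Let $s_1<s_2<\cdots$ be the jumps of $b$ in $(1,\infty)$, let $x_0=b_1$, and let $x_n$ be the value of $b$ on $(s_n,s_{n+1}]$. Cheliotis \cite{Ch} proved that the favorite point visits the neighborhoods of these points in turn. Precisely, for $c>6$ there are almost surely times $T_n$ such that, for large $n$,
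\begin{equation}\label{old}
|F(t)-x_n|<(\log|x_n|)^c\quad\text{for }T_n<t<T_{n+1},
\qquad\text{and}\qquad \frac{\log T_n}{s_n}\to1 .
\end{equation}
The window in \eqref{old} grows like $(\log\log t)^c$. It is also noted in \cite{Ch} that $F(t)-b_{\log t}\to0$ in probability, without a rate.

We give the sharp form of both statements in \eqref{old}. Write $\log_2=\log\log$, $\log_3=\log\log\log$, and
\[
D(t):=\min_{n\ge0}|F(t)-x_n|,\qquad \Delta(t):=\log\frac1{D(t)} .
\]

\begin{theorem}\label{space}
\textup{(i)} Almost surely there are times $T_n\to\infty$ such that, for all large $n$, $T_n<T_{n+1}$ and $D(t)=|F(t)-x_n|$ for $T_n<t<T_{n+1}$.

\textup{(ii)} For every nondecreasing $f>0$, almost surely,
\[
\liminf_{t\to\infty}\frac{f(t)\Delta(t)}{\sqrt t}=
\begin{cases}0\\ \infty\end{cases}
\quad\text{according as}\quad
\int^\infty\frac{dt}{tf(t)}\ \begin{cases}=\infty\\ <\infty.\end{cases}
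\]

\textup{(iii)} For every nondecreasing $\psi\ge1$, the probability that
\[
\Delta(t)>\frac\pi8\,\psi(t)\sqrt t\,\log_2t\quad\text{for arbitrarily large }t
\]
is $1$ or $0$ according as $\displaystyle\int^\infty\frac{\psi(t)}{t\log t}\,e^{-\psi(t)^2/2}\,dt$ diverges or converges.
\end{theorem}

Thus the window in \eqref{old} can be replaced by $\exp(-\sqrt t/(\log t)^c)$ if and only if $c>1$. In the other direction, the favorite point is eventually never equal to the bottom of the valley, and
\[
\limsup_{t\to\infty}\frac{\Delta(t)}{\sqrt{t\log_3t}\,\log_2t}=\frac{\pi}{4\sqrt2}\qquad\text{a.s.}
\]

Part (i) determines $T_n$ for large $n$. To describe these times, let $R$ be a \textbf{two-sided Bessel process}, by which we mean that $(R(x))_{x\ge0}$ and $(R(-x))_{x\ge0}$ are independent three-dimensional Bessel processes started at $0$. Put $Z:=\int_\RR e^{-R(x)}dx$. Let $\xi$ be an exponential variable of mean one, independent of $Z$, and let $j_0$ be the first positive zero of the Bessel function of the first kind of order $0$.

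\begin{theorem}\label{time}
On an extension of the probability space there are independent random variables $\xi_n,Y_n,Z_n$, $n\ge1$, with $\xi_n$ distributed as $\xi$ and $Y_n,Z_n$ as $Z$, such that almost surely
\begin{equation}\label{Tn}
T_n=2\xi_nY_n(Z_{n-1}+Z_n)\,e^{s_n}\,\big(1+O(e^{-n/3})\big).
\end{equation}
In particular $T_ne^{-s_n}$ converges in law. Moreover, for a deterministic sequence $(a_n)$:

\textup{(i)} if $a_n>0$, then $\PP(T_n<a_ne^{s_n}\text{ i.o.})$ is $1$ or $0$ according as $\sum a_n$ diverges or converges;

\textup{(ii)} if $a_n\ge1$, then $\PP\big(T_n>\frac{128}{27j_0^4}a_n^3e^{s_n}\text{ i.o.}\big)$ is $1$ or $0$ according as $\sum a_n^5e^{-a_n}$ diverges or converges.
\end{theorem}

At a fixed large time, no time change is needed.

\begin{theorem}\label{law}
As $t\to\infty$,
\[
\frac1{\sqrt t}\log\frac1{|F(t)-b_{\log t}|}\ \longrightarrow\ \frac{\pi\,\xi}{2\sqrt Z}\qquad\text{in law.}
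\]
\end{theorem}

The first two theorems sharpen the Corollary of \cite{Ch} as follows.

\begin{corollary}
Almost surely there is an increasing homeomorphism $\chi$ of $[0,\infty)$ with $\limsup_{s\to\infty}|\chi(s)-s|/\log_2s=1$ such that, for every $c>1$ and all large $s$ at which $b$ does not jump,
\[
0<|F(e^{\chi(s)})-b_s|<\exp(-e^{s/2}s^{-c}).
\]
\end{corollary}

\begin{remark}
The escape rate of the favorite point was studied by Hu and Shi \cite{HS}. Andreoletti and Diel \cite{AD} proved that $L(t,b_{\log t}+\cdot)/t$ converges in law to $e^{-R}/Z$, and Diel \cite{Di} obtained almost sure estimates for the maximal local time. As in \cite{AD}, we apply the Ray--Knight theorems at hitting times and inverse local times of the bottom of a valley. These two papers describe the local time to first order, whereas $D(t)$ is governed by its fluctuations. We know of no earlier almost sure improvement of \eqref{old}.
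\end{remark}

\begin{remark}
Products of an exponential variable and exponential functionals of the environment, as in \eqref{Tn}, are known to describe the time spent in a valley in the transient case \cite{ADe}. Exponential transition times for Sinai's walk, and non-degeneracy estimates of the type of Lemma \ref{ties}, appear in \cite{BF}. Cator \cite{Ca} used cone points of planar Brownian motion to show that two correlated Brownian motions share no local maximum. Lemma \ref{wedge} is a quantitative relative of that fact, based on Spitzer's wedge exponent \cite{Sp}.
\end{remark}

The rest of this section fixes notation and explains the scale $\exp(-\sqrt t)$. Section \ref{proofs} contains the proofs of the theorems, given a list of properties of the environment. Section \ref{lemmata} establishes these properties and computes some tails.

\subsection{Some definitions}\label{defs}
The notation $[x,y]$ stands for the closed interval with endpoints $x,y$, in either order. A point $z$ is an \textbf{$r$-minimum} of $W$ if there are $\alpha<z<\beta$ with $W(z)=\min_{[\alpha,\beta]}W$ and $W(\alpha),W(\beta)\ge W(z)+r$. An $r$-maximum is an $r$-minimum of $-W$. The two kinds alternate, and we list them as
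\[
\cdots<z_{-1}(r)<z_0(r)\le0<z_1(r)<\cdots.
\]
The path between two consecutive $r$-extrema is an \textbf{$r$-slope}, and its height is the absolute difference of its end values. The slope over $[z_0(r),z_1(r)]$ is called central, and $b_r$ is whichever of its endpoints is an $r$-minimum.

When $r$ passes the height of a slope, the two endpoints of that slope cease to be $r$-extrema. Almost surely no two slopes have equal heights (see Lemma \ref{ties}). So at the jump $s_n$ there are four consecutive $s_n$-extrema
\[
p_n,\quad x_{n-1},\quad m_n,\quad x_n,
\]
in increasing or decreasing order, with $W(m_n)-W(x_{n-1})=s_n$ and $0\in[p_n,m_n]$. Just after the jump, the central slope lies over $[p_n,x_n]$. Let $U_n:=[p_{n+1},m_{n+1}]$ be the valley of $x_n$. Then
\begin{equation}\label{nest}
U_{n-1}\subset[p_n,x_n]\subset U_n,\qquad x_n\notin U_{n-1},\qquad \textstyle\bigcup_nU_n=\RR .
\end{equation}
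The last property holds because a compact set contains no $r$-extremum for $r$ large. By \cite[Corollary 1]{Ch2}, the number of jumps of $b$ in $[1,e^u]$ is almost surely asymptotic to $4u/3$. Equivalently,
\begin{equation}\label{growth}
\log s_n\sim 3n/4\qquad\text{a.s.}
\end{equation}
Put
\[
h_n:=e^{0.74n},\qquad V_n:=W-W(x_n),\qquad A_n(x):=\int_{x_n}^xe^{V_n(y)}dy .
\]
Let $J_n$ be the closed interval around $x_n$ that ends, on each side, where $V_n$ first reaches $h_n$. Define $J_n'$ around $m_n$ in the same way, using $W(m_n)-W$. Let $\tau_n$ be the hitting time of $x_n$ by $X$.

``Eventually'' means almost surely for all large $n$. The constants $c,C>0$ may change from line to line. We write $u\approx v$ if $u/v=1+O(e^{-n/3})$, and $u\asymp v$ if $c\le u/v\le C$. Finally, $d(x):=\log(1/|x|)$.

\subsection{Informal description of the proof}
Suppose that the local time at $x_n$ is $\ell$, which is about $t/Z$. Near $x_n$ the potential is a two-sided Bessel process $R$, and the Ray--Knight theorem suggests that $\log L(t,x_n+x)$ is close to
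\[
\log\ell-R(x)+\eps B(x),\qquad \eps=2/\sqrt\ell,
\]
with $B$ an independent Brownian motion. So $x_n+x$ beats $x_n$ when $(B(x),R(x))$ enters a wedge of angle about $\eps$. On the scale $d(x)$ this happens at rate $\eps/\pi$. The outermost such point wins, because the gain is of order $\eps\sqrt{|x|}$. Hence $\Delta(t)$ is close to $\frac\pi2\sqrt\ell\,\xi$. The experiment is essentially repeated each time $\ell$ is multiplied by a large constant, while $Z$ is renewed only once per valley. These two clocks produce the two integral tests.

\section{Proof of the Theorems}\label{proofs}

By Lemma \ref{geometry}, the following hold eventually.
\begin{itemize}
\item[(E1)] Both $\log s_{n+1}$ and $\log(s_{n+1}-s_n)$ equal $\log s_n+O(\log n)$.
\item[(E2)] $[p_{n+1},x_{n+1}]\subset[-e^{2n},e^{2n}]$, and $W$ oscillates by at most $n$ on each unit subinterval of $[-e^{2n},e^{2n}]$.
\item[(E3)] $W(p_n)\ge W(m_n)+n^2$ and $V_n(m_n)\ge s_n+n^2$.
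\item[(E4)] $V_n\ge n^2$ on $U_n\setminus J_n$, and $W\le W(m_n)-n^2$ on $[x_{n-1},x_n]\setminus J_n'$.
\item[(E5)] $\max_{[x,x_n]}W-W(x)\le s_n-(n-1)^2$ for $x\in[p_n,x_n]\setminus J_{n-1}$.
\end{itemize}
By Lemma \ref{coupling}, there are two-sided Bessel processes $R_n,R_n'$, $n\ge1$, independent of each other and of the sequence $(s_j)$, such that eventually
\begin{itemize}
\item[(E6)] $V_n=R_n(\cdot-x_n)$ on $J_n$, and $W(m_n)-W=R_n'(\cdot-m_n)$ on $J_n'$.
\end{itemize}
They are built from $W$ and from randomness independent of $(W,X)$, and we regard them as part of the environment. Put $Z_n:=\int e^{-R_n}$ and $Y_n:=\int e^{-R_n'}$.

A three-dimensional Bessel process started at $r$ has a minimum uniform on $[0,r]$ and Green function $2y^2/\max(y,r)$. Therefore
\begin{equation}\label{bes}
\PP\Big(\inf_{|x|\ge y}R(x)\le z\Big)\le\frac{Cz}{\sqrt y},\qquad
\EE_r\int_0^\infty e^{-R(x)}dx\le\min(2,4/r),
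\end{equation}
where $\EE_r$ refers to a process started at $r$. The second bound with $r=h_n$, Lemma \ref{tails} and the Borel--Cantelli lemma give, eventually,
\begin{equation}\label{ZY}
\frac1n\le Z_n,Y_n\le n,\qquad \int_{J_n}e^{-V_n}\approx Z_n,\qquad\int_{J_n'}e^{W-W(m_n)}\approx Y_n .
\end{equation}

\subsection{A basic lemma}
Let $Q(\ell,a)$ be the local time at $a$ of a standard Brownian motion when its local time at $0$ first exceeds $\ell$. The process $\ell\mapsto Q(\ell,\cdot)$ has stationary independent increments. By the second Ray--Knight theorem \cite[Chapter XI]{RY}, the two halves of $Q(\ell,\cdot)$ are independent squared Bessel processes of dimension $0$ started at $\ell$. In particular they are martingales, $\operatorname{Var}Q(\ell,a)=4\ell|a|$, and
\begin{equation}\label{lap}
\EE e^{-uQ(\ell,a)}=\exp\Big(-\frac{u\ell}{1+2u|a|}\Big),\qquad u\ge0 .
\end{equation}
Let $S$ be independent of $Q$, its halves being independent squared Bessel processes of dimension $2$ started at $0$. Set
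\[
N(\lambda,y):=\sup\{|Q(\ell,a)-\ell|+S(a):\ 0\le\ell\le\lambda,\ |a|\le3y\}.
\]
Since $\sup_{|a|\le 3y}|Q(\ell,a)-\ell|$ is a submartingale in $\ell$, Doob's inequality, used in $\ell$ and then in $a$, gives
\begin{equation}\label{EN}
\EE N(\lambda,y)\le C(\sqrt{\lambda y}+y).
\end{equation}

Given the environment, $A_n(X)$ is a time-changed Brownian motion whose local time at $A_n(x)$ is $e^{V_n(x)}L(t,x)$. By the first Ray--Knight theorem, at time $\tau_n$ this local time vanishes on one side of $0$. On the other side it is a squared Bessel process, of dimension $2$ up to $A_n(0)$ and of dimension $0$ afterwards. Adding independent squared Bessel processes, we can dominate it by a copy of $S$. By the strong Markov property at $\tau_n$, for each $n$ there is thus a copy $(Q_n,S_n)$ of $(Q,S)$, independent of the environment, such that for $t\ge\tau_n$ and $\ell=L(t,x_n)$,
\begin{equation}\label{RK}
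\begin{gathered}
e^{V_n(x)}L(\tau_n,x)\le S_n(A_n(x)),\\
Q_n(\ell-,A_n(x))\le e^{V_n(x)}\big(L(t,x)-L(\tau_n,x)\big)\le Q_n(\ell,A_n(x)).
\end{gathered}
\end{equation}
Here $Q_n(0-,\cdot):=0$. We never need the joint law of these pairs for different $n$. Objects defined from $(R,Q,S)$, such as $N$, receive a subscript $n$ when defined from $(R_n,Q_n,S_n)$.

\begin{lemma}\label{basic}
There are i.i.d.\ copies $\xi_n$ of $\xi$, independent of the environment, and times $T_n$ satisfying \eqref{Tn}, such that eventually the following hold. Here $\ell=L(t,x_n)$.

\textup{(a)} $\tau_n<T_n<\tau_{n+1}$. The favorite points lie in $J_n$ for $T_n<t<T_{n+1}$, and in $J_{n-1}\cup J_n$ for $t=T_n$.

\textup{(b)} If $T_n\le t\le T_{n+1}$, then $s_n-n\le\log\ell\le s_{n+1}+n$ and
\[
(1-Ce^{-n/3})Z_n\le t/\ell\le2(Z_{n-1}+Z_n+Z_{n+1}).
\]
Moreover, $V_n\le e^{-n^2}$ at every favorite point that lies in $J_n$.

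\textup{(c)} If $s_n+n\le\log\ell\le s_{n+1}-n$, then $T_n<t<T_{n+1}$ and $t\approx\ell Z_n$.
\end{lemma}

\begin{proof}
\textsc{Step 1: the order of the visits.} Put $\hat\tau_0=\tau_0$, and let $\hat\tau_n$ be the first visit to $x_n$ after $\hat\tau_{n-1}$. These times are finite by recurrence. Brownian local time at $0$, taken at the hitting time of $a$, is exponential with mean $2|a|$. So the local time gained at $x_{n-1}$ during $[\hat\tau_{n-1},\hat\tau_n]$ equals $2\xi_n|A_{n-1}(x_n)|$, with $(\xi_n)$ as required.

Given the environment, the probability of visiting $p_n$ during this time interval is
\[
\int_{[x_{n-1},x_n]}e^W\Big/\int_{[p_n,x_n]}e^W\le e^{-n^2+O(n)},
\]
by (E2) and (E3). So eventually $X$ stays in $[p_n,x_n]$ during $[\hat\tau_{n-1},\hat\tau_n]$. By \eqref{nest}, eventually $X([0,\hat\tau_{n-1}])\subset U_{n-1}$. Hence $\hat\tau_n=\tau_n$ and $X([0,\tau_n])\subset[p_n,x_n]$. Since $n^{-2}\le\xi_n\le n$ eventually, (E2), (E4) and \eqref{ZY} give
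\begin{equation}\label{Lambda}
\Lambda_n:=L(\tau_n,x_{n-1})\approx2\xi_nY_ne^{s_n},\qquad\log\Lambda_n=s_n+O(\log n).
\end{equation}

\textsc{Step 2: four bounds.} Eventually:
\begin{itemize}
\item[(B1)] $N_n(\ell,e^{2h_n})\le e^{-n^2}\ell$ for all $\ell\ge e^{3h_n}$.
\item[(B2)] $\sup_aQ_n(\ell,a)\le e^{3n}\ell$ for $1\le\ell\le\exp(e^n)$.
\item[(B3)] $S_n(a)\le e^{4n}(1+|a|)$ for $|a|\le\exp(e^{3n})$.
\item[(B4)] After $\tau_n$, the diffusion does not hit $m_n$ while $L(t,x_n)\le e^{s_n+n}$, and it does not leave $U_n$ while $L(t,x_n)\le e^{s_{n+1}-2n}$.
\end{itemize}
For (B1)--(B3), take a union bound over $\ell=e^i$ or $|a|=e^i$, with $i$ an integer. By \eqref{EN} and Doob's inequality, the failure probabilities are at most $Ce^{n^2-h_n/2}$, $Ce^{-2n}$ and $Ce^{-n}$. For (B4), (E2) and (E3) give $|A_n(m_n)|\ge e^{s_n+n^2-n}$, and $|A_n|\ge e^{s_{n+1}-n}$ at the endpoints of $U_n$. So, given the environment, (B4) fails with probability at most $Ce^{-n}$.

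\textsc{Step 3: the local time profile.} By (E2), $|A_n|\le e^{2h_n}$ on $J_n$ and $|A_n|\le\exp(e^{3n})$ on $U_n$. From \eqref{RK} and (B1),
\begin{equation}\label{inside}
|e^{V_n(x)}L(t,x)-\ell|\le e^{-n^2}\max(\ell,e^{3h_n}),\qquad x\in J_n,\ t\ge\tau_n .
\end{equation}
From Step 1, \eqref{RK}, (B3) and (E5),
\begin{equation}\label{past}
L(\tau_n,x)\le e^{s_n-n^2+O(n)},\qquad x\notin J_{n-1}.
\end{equation}
Next, for $\tau_n\le t\le\tau_{n+1}$ and $x\notin J_n$,
\[
L(t,x)-L(\tau_n,x)\le e^{-n^2+O(n)}(1+\ell).
\]
If $\ell\le e^{s_{n+1}-2n}$, this follows from \eqref{RK}, (B2), (B4) and (E4). Otherwise it follows from \eqref{past} with $n+1$ in place of $n$.

Combine these three bounds with \eqref{inside} for $n-1$ at time $\tau_n$. Uniformly in $x\in\RR$ and $\tau_n\le t\le\tau_{n+1}$, we get
\begin{equation}\label{profile}
L(t,x)=\Lambda_ne^{-V_{n-1}(x)}1_{J_{n-1}}(x)+\ell e^{-V_n(x)}1_{J_n}(x)+O\big(e^{-n^2/2}(\Lambda_n+\ell)\big).
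\end{equation}
So at these times the favorite points lie in $J_{n-1}\cup J_n$. Integrating over $[-e^{2n},e^{2n}]$ and using \eqref{ZY} gives
\begin{equation}\label{clock}
t\approx\Lambda_nZ_{n-1}+\ell Z_n,\qquad\tau_n\le t\le\tau_{n+1}.
\end{equation}

\textsc{Step 4: the transition.} Let $M_n:=\max_{J_{n-1}}L(\tau_n,\cdot)\approx\Lambda_n$ and
\[
T_n:=\inf\{t\ge\tau_n:\ \max\nolimits_{J_n}L(t,\cdot)\ge M_n\}.
\]
By (E1) and \eqref{Lambda}, $M_n<e^{s_n+n}<\Lambda_{n+1}$. With \eqref{profile}, this shows that $\tau_n<T_n<\tau_{n+1}$ and $L(T_n,x_n)\approx\Lambda_n$. Now \eqref{Lambda} and \eqref{clock} give \eqref{Tn}.

At time $T_n$ the maximum over $J_n$ is attained at $X(T_n)$, because the local time at any other point is constant just before $T_n$. By the strong Markov property, the local time at $X(T_n)$ increases immediately afterwards. So $\max_{J_n}L(t,\cdot)>M_n$ for $t>T_n$.

The point $m_n$ separates $J_{n-1}$ from $J_n$. By (B4), the local time on $J_{n-1}$ does not change after $\tau_n$ as long as $\ell\le e^{s_n+n}$. When $\ell>e^{s_n+n}$ and $t\le\tau_{n+1}$, it is smaller than $\ell$ by \eqref{profile}. Hence the favorite points lie in $J_{n-1}$ during $[\tau_n,T_n)$ and in $J_n$ during $(T_n,\tau_{n+1}]$. This proves (a).

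For $T_n\le t\le\tau_{n+1}$ we have $(1-o(1))\Lambda_n\le\ell\le\Lambda_{n+1}$. For $\tau_{n+1}\le t\le T_{n+1}$ we have $\ell=\Lambda_{n+1}$ and $L(t,x_{n+1})\le(1+o(1))\ell$. Thus (b) follows from \eqref{Lambda}, \eqref{inside}, and \eqref{clock} for $n$ and $n+1$. Under the assumption of (c), $L(T_n,x_n)<\ell<\Lambda_{n+1}$ and $\Lambda_n/\ell\le n^Ce^{-n}$, so (c) follows from \eqref{clock}.
\end{proof}

\subsection{The bottom of a valley}
Let $R$ be independent of $(Q,S)$, and put $A(x):=\int_0^xe^{R}$. Let $I$ be the largest subinterval of $[-1,1]$ that contains $0$ and on which $R\le1$. On $I$ we have $|x|\le|A(x)|\le3|x|$. Define the set of candidates
\[
\mathcal C(\ell):=\Big\{x\in I:\ e^{-R(x)}\big(Q(\ell,A(x))+S(A(x))\big)\ge\sup_{y\in I}e^{-R(y)}Q(\ell-,A(y))\Big\},
\]
and let $\Delta^-(\ell)$ and $\Delta^+(\ell)$ be the infimum and supremum of $d(x)$ over $\mathcal C(\ell)$.

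Let $\mathcal T_n:=\{t\in[T_n,T_{n+1}]:F(t)\in J_n\}$. By Lemma \ref{basic}(a), these sets cover all large times, and eventually $\mathcal T_n\supset(T_n,T_{n+1})$. The law of the minimum of a Bessel process gives $\PP(\inf_{x\notin I}R(x)\le z)\le Cz$, so eventually $R_n>n^{-2}$ outside $I_n$. By Lemma \ref{basic}(b), $F(t)-x_n\in I_n$ for $t\in\mathcal T_n$. Then \eqref{RK} gives $F(t)-x_n\in\mathcal C_n(\ell)$. By (E2), $J_n\supset[x_n-2,x_n+2]$, and $J_n$ contains no other $x_k$. Hence $D(t)=|F(t)-x_n|$ on $\mathcal T_n$, which proves Theorem \ref{space}(i). Moreover, eventually
\begin{equation}\label{reduce}
\Delta_n^-(\ell)\le\Delta(t)\le\Delta_n^+(\ell)\qquad\text{for }t\in\mathcal T_n,\quad\ell=L(t,x_n).
\end{equation}

We estimate $\Delta^\pm$ through two observations. Taking $y=0$ in the definition,
\begin{equation}\label{O1}
x\in\mathcal C(\ell)\ \Longrightarrow\ Q(\ell,A(x))+S(A(x))\ge\ell e^{R(x)}\ \Longrightarrow\ N(\ell,|x|)\ge\ell R(x).
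\end{equation}
Also, the left side of the inequality defining $\mathcal C(\ell)$ is at most $\ell+N(\ell,|x|)$. So
\begin{equation}\label{O2}
Q(\ell-,A(y))-\ell e^{R(y)}>3N(\ell,e^{-k})\ \text{ for some }y\in I\ \Longrightarrow\ \Delta^+(\ell)\le k .
\end{equation}
Since $N$ and $R$ are independent, \eqref{bes} and \eqref{EN} give, for $k\ge0$, $\lambda\ge1$ and $\mu>0$,
\begin{equation}\label{shell}
\PP\big(N(\lambda,|x|)\ge\mu R(x)\text{ for some }x\text{ with }k\le d(x)\le k+1\big)\le C\sqrt\lambda/\mu .
\end{equation}

Below, $B$ is a two-sided Brownian motion independent of $R$. We use the following mixing property.
\begin{itemize}
\item[(M)] For $0<2y\le y'$, the joint law of the restrictions of $(R,B)$ to $\{|x|\le y\}$ and to $\{|x|\ge y'\}$ is within $C\sqrt{y/y'}$, in total variation, of the product of its marginals.
\end{itemize}
Indeed, each half of $(R,B)$ is a function of a four-dimensional Brownian motion, and translating a Gaussian vector with covariance $(y'-y)\mathrm{Id}$ by $z$ changes its law by at most $|z|/\sqrt{y'-y}$.

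\begin{lemma}\label{wedge}
Uniformly in $0<\eps\le1/2$ and $k<k'$,
\[
\PP\big(R(x)>\eps B(x)\text{ whenever }k\le d(x)\le k'\big)=e^{-\eps(k'-k)/\pi}+O(\eps).
\]
\end{lemma}

\begin{proof}
By scaling and independence of the two halves, the probability is $\PP(G)^2$, where $G:=\{R>\eps B\text{ on }[\delta,1]\}$ and $\delta=e^{k-k'}$. Write $(-B,R)=\rho(\cos\phi,\sin\phi)$ with $0<\phi<\pi$. Put $\theta=\arctan\eps$ and $\nu=\pi/(\pi-\theta)$. Then $R>\eps B$ means $\phi<\pi-\theta$.

The function $\rho^\nu\sin\nu\phi$ is harmonic in the wedge $0<\phi<\pi-\theta$, vanishes on its boundary and grows polynomially. It is therefore invariant for planar Brownian motion killed on leaving the wedge. The process $(-B,R)$ is the Doob transform, by $\rho\sin\phi$, of planar Brownian motion killed on leaving the upper half-plane. So, with $M:=\rho^{\nu-1}(\sin\nu\phi)^+/\sin\phi$,
\[
\EE[M(1);G]=\EE M(\delta)=\delta^{(\nu-1)/2}\,\EE M(1).
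\]
The density of $(\rho(1),\phi(1))$ is proportional to $\rho^3e^{-\rho^2/2}\sin^2\phi$, and $|(\sin\nu\phi)^+-\sin\phi|\le\pi(\nu-1)$. Hence $\EE|M(1)-1|=O(\eps)$, and $\PP(G)=\delta^{(\nu-1)/2}+O(\eps)$. It remains to note that $\nu-1=(1+O(\eps))\eps/\pi$ and that $ue^{-u}$ is bounded on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{linear}
For large $\lambda$ there is a two-sided Brownian motion $B$, built from $Q(\lambda,\cdot)$ and independent randomness, such that with probability at least $1-C/\lambda$, every $x$ with $|x|\le\lambda^{-10}$ lies in $I$ and satisfies
\begin{equation}\label{lin}
\big|Q(\lambda,A(x))-\lambda e^{R(x)}-2\sqrt\lambda\,B(x)+\lambda R(x)\big|\le R(x).
\end{equation}
\end{lemma}

\begin{proof}
The Dambis--Dubins--Schwarz theorem, applied on each side, gives $B$ with
\[
Q(\lambda,a)=\lambda+2\sqrt\lambda\,B(\kappa(a)),\qquad\kappa(a):=\lambda^{-1}\int_0^aQ(\lambda,u)\,du .
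\]
Let $y=\lambda^{-10}$. Each of the following fails with probability at most $C/\lambda$.
\begin{itemize}
\item $B$ and $R$ are H\"older on $[-6y,6y]$ with exponent $0.49$ and constant $1$. Indeed, their H\"older seminorms are $y^{0.01}$ times variables with all moments.
\item $Q(\lambda,\cdot)\le2\lambda$ on $[-3y,3y]$, by \eqref{EN}.
\item $R(x)\ge|x|^{0.6}$ on $[-y,y]$. Indeed, by \eqref{bes} this fails somewhere in $\{j\le d(x)\le j+1\}$ with probability at most $Ce^{-j/10}$.
\end{itemize}
Suppose all three hold, and let $|x|\le y$. Then $x\in I$ and $|A(x)-x|\le C|x|^{1.49}$. Also $|\kappa(a)-a|\le C|a|^{1.49}$ for $|a|\le3y$. Therefore
\[
2\sqrt\lambda\,|B(\kappa(A(x)))-B(x)|\le C\sqrt\lambda\,|x|^{0.73}\le C\lambda^{-0.8}R(x).
\]
Finally, $0\le\lambda(e^{R(x)}-1-R(x))\le\lambda R(x)^2\le\lambda^{-3}R(x)$.
\end{proof}

\subsection{Two lemmata}
The first lemma gives the exponential law, uniformly over a short range of local times.

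\begin{lemma}\label{local}
Fix $v>0$. There are $c,C,\omega_0>0$ such that the following hold for $\lambda>1$ and $1/\log\lambda\le\omega\le\omega_0$, with $\mathcal L:=(\lambda,(1+\omega^6)\lambda]$.

\textup{(a)} $\PP(\Delta^-(\ell)\ge v\sqrt\lambda\text{ for all }\ell\in\mathcal L)\ge e^{-2v/\pi}-C\omega$.

\textup{(b)} For integers $1\le q\le\log\lambda$,
\[
\PP\big(\Delta^+(\ell)>qv\sqrt\lambda\text{ for some }\ell\in\mathcal L\big)\le(e^{-2v/\pi}+C\omega)^q+e^{-c/\omega^2}+C/\lambda .
\]
\end{lemma}

\begin{proof}
Taking $\omega_0$ small forces $\lambda$ to be large. Let $B$ be as in Lemma \ref{linear}. The process $Q'(l,\cdot):=Q(\lambda+l,\cdot)-Q(\lambda,\cdot)$ is a copy of $Q$ independent of $(R,B,S)$. Define $N'$ from $(Q',S)$.

(a) By \eqref{O1} and \eqref{shell}, outside an event of probability $C\lambda^{-1/2}\log\lambda$, no $\mathcal C(\ell)$ with $\ell\in\mathcal L$ contains a point with $d(x)\le10\log\lambda$. Consider the range $10\log\lambda\le d(x)\le v\sqrt\lambda$. By \eqref{shell}, $N'(\omega^6\lambda,|x|)<\omega\lambda R(x)$ throughout this range, except with probability $C\omega^2$. By Lemma \ref{wedge}, $2\sqrt\lambda B<(1-2\omega)\lambda R$ throughout it with probability $e^{-2v/\pi}+O(\omega)$. These two inequalities and \eqref{lin} imply, for $\ell\in\mathcal L$,
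\[
Q(\ell,A(x))+S(A(x))-\ell e^{R(x)}\le2\sqrt\lambda B(x)-(\lambda-1)R(x)+N'(\omega^6\lambda,|x|)<0 .
\]
So $x\notin\mathcal C(\ell)$, by \eqref{O1}.

(b) Call $y$ \emph{good} if
\[
2\sqrt\lambda B(y)\ge(1+\omega)\lambda R(y)\qquad\text{and}\qquad R(y)\ge\omega\sqrt{|y|/\lambda}.
\]
Consider the $q$ blocks
\[
\{y:\ (i-1)v\sqrt\lambda+\lambda^{1/4}\le d(y)\le iv\sqrt\lambda-\lambda^{1/4}\},\qquad1\le i\le q .
\]
In a given block, the first inequality fails everywhere with probability $e^{-2v/\pi}+O(\omega)$, by Lemma \ref{wedge}. The second fails somewhere with probability at most $C\omega$, by \eqref{bes} summed over unit ranges of $d(y)$. By (M), the probability that no block contains a good point is at most $(e^{-2v/\pi}+C\omega)^q+Cq\exp(-\lambda^{1/4})$.

Otherwise let $y$ be the largest good point in the blocks. It is a function of $(R,B)$. By \eqref{lap}, $\EE e^{u(l-Q'(l,a))}\le e^{2u^2|a|l}$ for $u\ge0$, so Doob's inequality gives
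\[
\PP\Big(\sup_{l\le l_0}\,(l-Q'(l,a))>z\Big)\le\exp\Big(-\frac{z^2}{8|a|l_0}\Big).
\]
Condition on $(R,B)$ and take $a=A(y)$, $l_0=\omega^6\lambda$, $z=\frac14\omega^2\sqrt{\lambda|y|}$. When $y\in I$, the bound is at most $e^{-c/\omega^2}$. Outside this event and the exceptional event of Lemma \ref{linear}, for all $\ell\in\mathcal L$,
\[
Q(\ell-,A(y))-\ell e^{R(y)}\ge(\omega\lambda-1-2\omega^6\lambda)R(y)-z\ge z .
\]
Put $k=qv\sqrt\lambda$. Then $z\ge\frac14\omega^2\exp(\lambda^{1/4}/2)\sqrt{\lambda e^{-k}}$. By \eqref{EN}, this last quantity exceeds $3N(2\lambda,e^{-k})$ except with probability $C/\lambda$. Now apply \eqref{O2}.
\end{proof}

The second lemma shows that the closest approach to $x_n$ is, to high accuracy, determined by $Z_n$.

\begin{lemma}\label{valley}
Eventually,
\[
\sup_{t\in\mathcal T_n}\frac{\Delta(t)}{\sqrt t\,\log_2t}=\frac{\pi}{2\sqrt{Z_n}}\big(1+O(n^{-1/2})\big).
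\]
\end{lemma}

\begin{proof}
On $\mathcal T_n$ we have $\log_2t=\log s_n+O(\log n)$, by (E1) and \eqref{Tn}. In view of \eqref{growth}, \eqref{reduce} and Lemma \ref{basic}(b),(c), it suffices to prove that eventually
\begin{align}
\Delta_n^+(\ell)&\le\tfrac\pi2(\log s_n+2\sqrt n)\sqrt\ell&&\text{for all }\ell\in[e^{s_n-n},e^{s_{n+1}+n}],\label{up}\\
\Delta_n^-(\ell)&\ge\tfrac\pi2(\log s_n-\sqrt n)\sqrt\ell&&\text{for some }\ell\in[e^{s_n+n},e^{s_{n+1}-n}].\label{low}
\end{align}
We condition on $(s_j)$, which does not change the law of $(R_n,Q_n,S_n)$, and drop the subscript from these processes.

For \eqref{up}, use Lemma \ref{local}(b) with $v=1$, $\omega=1/n$ and $q=\lceil\frac\pi2(\log s_n+\sqrt n)\rceil$. By (E1), at most $n^Cs_n$ intervals $\mathcal L$ cover the range. Since $q=O(n)$, each has failure probability at most $Ce^{-\sqrt n}/s_n$. The total is summable in $n$.

For \eqref{low}, put $u=\frac\pi2(\log s_n-\sqrt n)$, $\lambda_i=e^{s_n+6ni}$ and $\mu_i=\lambda_i-\lambda_{i-1}$. We use the indices $i\ge1$ with $\lambda_i\le e^{s_{n+1}-n}$. By (E1) and \eqref{growth}, their number is between $n^{-C}s_n$ and $e^n$. The increments $Q(\lambda_i,\cdot)-Q(\lambda_{i-1},\cdot)$ are independent and distributed as $Q(\mu_i,\cdot)$. Lemma \ref{linear} attaches to them independent Brownian motions $B_i$, independent of $R$. Let
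\begin{gather*}
H_i:=\{x:\ e^{-2n}\sqrt{\lambda_i}\le d(x)\le u\sqrt{\lambda_i}\},\\
G_i:=\{2\sqrt{\mu_i}\,B_i<(1-2/n)\mu_iR\text{ on }H_i\}.
\end{gather*}
By Lemma \ref{wedge}, $\PP(G_i)\ge ce^{\sqrt n}/s_n$. Given $R$, the $G_i$ are independent, and $\PP(G_i\mid R)$ depends only on $R|_{H_i}$. On the scale $d$, the sets $H_i$ are separated by gaps longer than $s_n$. So, by (M),
\[
\PP(\text{no }G_i\text{ occurs})\le\exp(-cn^{-C}e^{\sqrt n})+Ce^{n-s_n/2},
\]
which is summable.

For each $i$, discard three events:
\begin{itemize}
\item the exceptional event of Lemma \ref{linear} for $B_i$;
\item the event that $\mathcal C(\lambda_i)$ contains a point with $d(x)\le e^{-2n}\sqrt{\lambda_i}$;
\item the event that $N(\lambda_{i-1},|x|)\ge\mu_iR(x)/n$ for some $x\in H_i$.
\end{itemize}
By Lemma \ref{linear}, \eqref{O1} and \eqref{shell}, their probabilities are at most $C/\mu_i$, $Ce^{-2n}$ and $Cn^2e^{-3n}$. These are summable over $i$ and $n$. Off these events and on $G_i$, every $x\in H_i$ satisfies
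\[
Q(\lambda_i,A(x))+S(A(x))-\lambda_ie^{R(x)}\le(1-2\mu_i/n)R(x)+N(\lambda_{i-1},|x|)<0 .
\]
Hence $\Delta^-(\lambda_i)\ge u\sqrt{\lambda_i}$.
\end{proof}

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{space}}
Part (i) was proved just before \eqref{reduce}.

\smallskip
\noindent\textsc{Part} (ii), \textsc{convergent case.} Since $f$ may be multiplied by any positive constant, it suffices to show that $\Delta(t)>\sqrt t/f(t)$ for large $t$. Condition on $(s_j)$, and put
\[
Z_n^*:=Z_{n-1}+Z_n+Z_{n+1},\qquad k_i:=\sqrt{6e^i}/f(e^{i/2}).
\]
Let $E_{n,i,j}$ be the event that $N_n(e^{i+1},|x|)\ge e^iR_n(x)$ for some $x$ with $j\le d(x)\le j+1$.

Suppose that $n$ is large, $t\in\mathcal T_n$, and $\Delta(t)\le\sqrt t/f(t)$. Let $i=\lfloor\log L(t,x_n)\rfloor$ and $j=\lfloor\Delta(t)\rfloor$. By Lemma \ref{basic}(b), $s_n-2n\le i\le s_{n+1}+n$ and $e^{i/2}\le t\le6e^iZ_n^*$. So $Z_n^*\ge(j/k_i)^2$. Also $E_{n,i,j}$ occurs, by \eqref{O1}.

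By \eqref{shell}, $\PP(E_{n,i,j})\le Ce^{-i/2}$. This event depends only on $(R_n|_{[-1,1]},Q_n,S_n)$. Given these, $Z_n^*$ has mean at most $14$, by \eqref{bes}. Therefore
\begin{align*}
\sum_{j\ge0}\PP\big(E_{n,i,j},\ Z_n^*\ge(j/k_i)^2\big)
&\le Ce^{-i/2}\Big(1+\sum_{j\ge1}\min(1,k_i^2/j^2)\Big)\\
&\le Ce^{-i/2}+\frac C{f(e^{i/2})}.
\end{align*}
The right side is summable in $i$, and by (E1) each large $i$ corresponds to at most two values of $n$. The Borel--Cantelli lemma finishes this case.

\smallskip
\noindent\textsc{Part} (ii), \textsc{divergent case.} We may replace $f$ by $\max(f,\log)$. Indeed the integral still diverges: either $f$ is unchanged for large $t$, or there are arbitrarily large $t$ with $f(t)\le\log t$, and then $[\sqrt t,t]$ contributes at least $1/2$.

Fix $\delta\in(0,1)$ and $K>1$, and condition on $(s_j)$. Put $\varphi(j)=f(j^5)$ and $\lambda_j=(j\varphi(j)/\delta)^2$. Let $\mathcal J_n$ be the set of even $j\ge2$ with
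\[
\varphi(j)\le j\qquad\text{and}\qquad s_n+2n\le\log\lambda_j\le s_{n+1}-2n .
\]
We claim that
\begin{equation}\label{div}
\sum_n\sum_{j\in\mathcal J_n}\lambda_j^{-1/2}=\infty .
\end{equation}
The sum of $1/(j\varphi(j))$ over all even $j$ diverges, and the terms with $\varphi(j)>j$ have a finite sum. Consider those $j$ with $\varphi(j)\le j$ and $|\log\lambda_j-s_n|\le2n$. For them $\log j$ lies in an interval of length $2n$, and $\varphi(j)\ge5\log j\ge s_n$ if $n$ is large. They contribute at most $(2n+1)/s_n$, which is summable. This proves \eqref{div}.

Let $\gamma(r)$ be the first $x>0$ with $R_n(x)=r$. For $j\in\mathcal J_n$, let $G_{n,j}$ be the event that $\gamma(e^{-j})-\gamma(e^{-j-1})\ge e^{-2j}$ and that, after $\gamma(e^{-j})$, the process $R_n$ hits $e^{-j}/(K\sqrt{\lambda_j})$ before $e^{1-j}$. Scaling and the scale function $-1/r$ give $\PP(G_{n,j})\ge c/(K\sqrt{\lambda_j})$. By the strong Markov property, the events $G_{n,j}$, $j\in\mathcal J_n$, and $\{\gamma(2)-\gamma(1)\ge1\}$ are independent. The last one implies $Z_n\ge e^{-2}$.

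The $R_n$ are independent. So by \eqref{div}, almost surely there are infinitely many $n$ for which $Z_n\ge e^{-2}$ and some $G_{n,j}$ occurs. Also, eventually $\gamma(e^{-n})\le1$ and all elements of $\mathcal J_n$ exceed $n$. For such $n$ we can choose, as functions of the environment, $j\in\mathcal J_n$ and $y\in I_n$ with
\[
y\ge e^{-2j},\qquad R_n(y)=e^{-j}/(K\sqrt\lambda),\qquad\text{where }\lambda:=\lambda_j .
\]

Now condition on the environment and let $n\to\infty$ along these values. Put $a=\int_0^ye^{R_n}\in[e^{-2j},3]$. The process $Q_n(\cdot,a)$ has the law of $aQ(\cdot/a,1)$. By Donsker's theorem, the probability that
\[
Q_n(\ell-,a)-\ell>3\sqrt{\lambda a}\qquad\text{for some }\ell\in(\lambda,K\lambda]
\]
tends to $\beta_K:=\PP(2\max_{[1,K]}B>3)$. By \eqref{EN}, $3N_n(K\lambda,e^{-4j})<\sqrt{\lambda a}$ with probability tending to one. By Fatou's lemma, with probability at least $\beta_K$ both events occur for infinitely many $n$.

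Suppose both occur. Since $\ell(e^{R_n(y)}-1)\le2\sqrt{\lambda a}$, \eqref{O2} gives $\Delta_n^+(\ell)\le4j$. Take $t$ with $L(t,x_n)=\ell$. For large $n$, Lemma \ref{basic}(c) shows that $t\in\mathcal T_n$ and $\lambda/9\le t\le2Kn\lambda\le j^5$. By \eqref{reduce},
\[
\frac{f(t)\Delta(t)}{\sqrt t}\le\frac{12j\varphi(j)}{\sqrt{\lambda_j}}=12\delta .
\]
So the lower limit is at most $12\delta$ with probability at least $\beta_K$. Let $K\to\infty$, so that $\beta_K\to1$, and then let $\delta\to0$.

\smallskip
\noindent\textsc{Part} (iii). Put $\psi_u=\psi(\exp e^u)$ and $g(y)=ye^{-y^2/2}$. The integral in the statement is $\int^\infty g(\psi_u)\,du$. By monotonicity, it converges or diverges together with both $\sum g(\psi_n)$ and $\sum g(\psi_{n/2})$.

By \eqref{growth}, eventually $\psi_{n/2}\le\psi(t)\le\psi_n$ on $\mathcal T_n$. By Lemma \ref{valley}, up to null sets the event in the statement contains the first of the following events and is contained in the second:
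\[
\{4/\sqrt{Z_n}\ge(1+Cn^{-1/2})\psi_n\text{ i.o.}\},\qquad\{4/\sqrt{Z_n}\ge(1-Cn^{-1/2})\psi_{n/2}\text{ i.o.}\}.
\]
The $Z_n$ are independent, and $\PP(4/\sqrt Z\ge y)\asymp g(y)$ by Lemma \ref{tails}. The factors $1\pm Cn^{-1/2}$ do not affect convergence of the corresponding series. Indeed, terms in which the value of $\psi$ exceeds $2\sqrt{\log n}$ are summable with or without them, and the other terms change by a bounded factor. The two Borel--Cantelli lemmas complete the proof. \qed

\subsubsection{Proof of Theorem \ref{time}}
Relation \eqref{Tn} is part of Lemma \ref{basic}. The variables $\zeta_n:=2\xi_nY_n(Z_{n-1}+Z_n)$ are identically distributed. Those with even index are independent, and so are those with odd index. Thus Lemma \ref{tails} and the Borel--Cantelli lemmas give both tests for $\zeta_n$. Multiplying $a_n$ by $1+O(e^{-n/3})$ does not affect the convergence of either series; in (ii), treat the terms with $a_n>n$ separately. So the tests pass to $T_ne^{-s_n}$. \qed

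\subsubsection{Proof of Theorem \ref{law}}
Let $n=n(t)$ be given by $s_n<\log t\le s_{n+1}$, so that $b_{\log t}=x_n$. By \eqref{growth}, $n\sim\frac43\log_2t$. The law of the set of jumps of $b$ is scale invariant, and almost surely some neighborhood of $1$ contains no jump. Hence $s_n+2n\le\log t\le s_{n+1}-2n$ with probability tending to one.

By \eqref{Tn} and Lemma \ref{basic}(b), with probability tending to one we then have $t\in\mathcal T_n$ and $\log\ell=\log t+O(\log n)$, where $\ell=L(t,x_n)$. So \eqref{reduce} applies, $D(t)=|F(t)-b_{\log t}|$, and Lemma \ref{basic}(c) gives $\ell Z_n/t\to1$ in probability.

Since $n$ is a function of $(s_j)$, the triple $(R_n,Q_n,S_n)$ has the law of $(R,Q,S)$, and we drop the subscript. Put $Z':=\int_{|x|\ge1/t}e^{-R}$, so that $0\le Z-Z'\le2/t$.

Sum \eqref{shell} over $k\le2\log t$ and over a geometric sequence of levels. With probability tending to one, $N(l,|x|)<lR(x)$ for all $l\ge\sqrt t$ and $t^{-2}\le|x|\le1$. On this event, the sets $\mathcal C(l)$, $l\ge\sqrt t$, are unchanged if $I$ is replaced by $I\cap[-t^{-2},t^{-2}]$ in their definition. The modified sets depend only on $(R|_{[-t^{-2},t^{-2}]},Q,S)$. By (M), this triple is independent of $Z'$ up to an error $o(1)$ in total variation.

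Fix $v,z>0$ and a small $\omega$. By the preceding paragraph, at the cost of an error $o(1)$ we may apply Lemma \ref{local}, with $q=1$, at the random level $\lambda:=(1+\omega^6)^{-1/2}t/Z'$. Since $\ell\in\mathcal L$ with probability tending to one,
\begin{align*}
\PP(\Delta(t)\ge v\sqrt\lambda,\ Z'\le z)&\ge e^{-2v/\pi}\PP(Z\le z)-C\omega-o(1),\\
\PP(\Delta(t)>v\sqrt\lambda,\ Z'\le z)&\le e^{-2v/\pi}\PP(Z\le z)+C\omega+o(1).
\end{align*}
Letting $t\to\infty$ and then $\omega\to0$ shows that $(\Delta(t)\sqrt{Z'/t},\,Z')$ converges in law to $(\frac\pi2\xi,Z)$, with independent coordinates. \qed

\subsubsection{Proof of the Corollary}
Take $\chi$ piecewise linear with $\chi(0)=0$ and $\chi(s_n)=\log T_n$ for large $n$. Theorem \ref{time} gives $\limsup|\log T_n-s_n|/\log n=1$. By \eqref{growth}, $\log_2s\sim\log n$ on $[s_n,s_{n+1}]$. This proves the assertion about $\chi$. It also shows that $e^{\chi(s)/2}\ge e^{s/2}/\log s$ for large $s$. Now apply Theorem \ref{space}, with $f(t)=(\log t)^{c'}$, $1<c'<c$, in (ii), and $\psi(t)=\log t$ for large $t$ in (iii). \qed

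\section{Some Lemmata}\label{lemmata}

We use the following results of Neveu and Pitman \cite{NP}; see also \cite[Section 2]{BF}.

\medskip
\noindent\textbf{Fact.} For fixed $r$, the $r$-extrema form a stationary renewal process whose spacings have mean $r^2$ and finite variance. Given the central slope and its position, the other slopes, translated to the origin and taken in absolute value, are i.i.d. Each consists of a three-dimensional Bessel process run from $0$ until it hits $r$, followed by an independent piece. Its height is distributed as $r(1+\xi)$.

\medskip
By the symmetry $x\mapsto-x$, the same description holds for the slopes read backwards.

\begin{lemma}\label{ties}
Let $r>0$ and $K\ge2$. With probability at least $1-C/K$:

\textup{1.} Neither $z_0(r)$ nor $z_1(r)$ is a $Kr$-extremum.

\textup{2.} $|z_{\pm4}(Kr)|\le K^3r^2$.

\textup{3.} If $y,z,y',z'$ are $r$-extrema in $[-K^3r^2,K^3r^2]$ with $y\ne z$ and $(y,z)\ne(y',z')$, then
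\[
|W(y)-W(z)-W(y')+W(z')|\ge rK^{-17}.
\]
In particular, taking $y'=z'$, we have $|W(y)-W(z)|\ge rK^{-17}$.
\end{lemma}

\begin{proof}
1. The first $x>z_1(r)$ with $|W(x)-W(z_1(r))|=r$ is a stopping time for the filtration generated by $W|_{(-\infty,x]}$. Indeed, it is the first $x$ at which this path exhibits a positive $r$-extremum. For $z_1(r)$ to be a $Kr$-extremum, $|W-W(z_1(r))|$ must then reach $Kr$ before $0$. This has probability $1/K$. The case of $z_0(r)$ is symmetric.

2. This is Markov's inequality, since $\EE|z_{\pm4}(Kr)|\le CK^2r^2$.

3. The interval contains on average $2K^3$ of the $r$-extrema, hence at most $K^4$ except with probability $2/K$. So it suffices to consider the $z_k(r)$ with $|k|\le K^4$. For each of the $O(K^{16})$ choices of indices, the expression is a nontrivial integer combination of slope heights. If only the central height occurs, its absolute value is at least $r$. Otherwise, condition on the central slope and on all heights but one noncentral height that occurs. The expression then has density at most $1/r$. A union bound finishes the proof.
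\end{proof}

\begin{lemma}\label{geometry}
Properties \textup{(E1)--(E5)} hold eventually.
\end{lemma}

\begin{proof}
We use Lemma \ref{ties} along sequences with $\sum1/K<\infty$, so that its conclusions hold eventually.

Part 1, with $r=e^k$ and $K=k^2$, shows that $b$ jumps in $[e^k,k^2e^k]$ for large $k$. So $e^{k-1}\le s_n<e^k$ implies $s_{n+1}\le k^2e^k$. Parts 2 and 3, with $r=e^{k-1}$ and $K=ek^2$, then give
\[
s_{n+1}-s_n=W(m_{n+1})-W(x_n)-W(m_n)+W(x_{n-1})\ge ck^{-34}e^k .
\]
With \eqref{growth}, this proves (E1).

From now on take $r=e^{0.73n}$ and $K=e^{0.03n}$. Eventually $Kr>s_{n+1}$, so part 2 gives
\[
[p_{n+1},x_{n+1}]\subset[-K^3r^2,K^3r^2]\subset[-e^{2n},e^{2n}].
\]
The oscillation bound in (E2) fails with probability at most $Ce^{2n-cn^2}$. This proves (E2). The separation in part 3 is $rK^{-17}=e^{0.22n}>n^2$. Since $W(p_n)\ge W(m_n)$ and $W(x_n)\le W(x_{n-1})$, (E3) follows.

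At both endpoints of each component of $U_n\setminus J_n$ we have $V_n\ge h_n$. If the minimum of $V_n$ on the component were less than $n^2$, it would therefore be attained at an $r$-minimum $y\ne x_n$ with $0\le V_n(y)<n^2$. This contradicts part 3. The same argument applies around $m_n$, and (E4) follows.

For (E5), suppose that $p_n<x_n$; the other case is symmetric. If the maximum over $[x,x_n]$ is attained at $m_n$, then $x\in U_{n-1}\setminus J_{n-1}$ and (E4) gives the claim. Otherwise $x$ and the maximizer lie in the same descending $s_n$-slope, over $[p_n,x_{n-1}]$ or over $[m_n,x_n]$. Let $w$ be the largest value of $W(z)-W(y)$ over $y\le z$ in that slope. A pair attaining it consists of two $w$-extrema interior to the slope, so $w<s_n$. Either $w<r$, or part 3 applies to this pair and $(m_n,x_{n-1})$. In both cases $w\le s_n-n^2$.
\end{proof}

\begin{lemma}\label{coupling}
From $W$ and independent randomness one can construct two-sided Bessel processes $R_n,R_n'$, $n\ge1$, independent of each other and of $(s_j)_{j\ge1}$, such that \textup{(E6)} holds eventually.
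\end{lemma}

\begin{proof}
The \emph{$h$-picture} at an $h$-extremum $z$ is the path $|W(z+\cdot)-W(z)|$, stopped on each side when it first reaches $h$. Let $\Gamma_n$ be the event that $x_n$ and $m_n$ are $3h_n$-extrema different from $z_0(3h_n)$ and $z_1(3h_n)$. Both points are $s_n$-extrema, and eventually $s_n\ge3n^2h_n$. So $\Gamma_n$ holds eventually, by part 1 of Lemma \ref{ties} with $K=n^2$.

On $\Gamma_n$, let $R_n,R_n'$ be the $h_n$-pictures at $x_n,m_n$, continued by fresh Bessel processes. Off $\Gamma_n$, let them be fresh two-sided Bessel processes. It remains to identify their joint law.

Fix $n$ and put $r=3h_n$. Consider a noncentral $r$-slope. Its initial piece, up to level $h_n$, is a stopped Bessel process and is independent of the rest of the slope, by the Fact and the strong Markov property. The rest determines the height and the terminal piece of depth $h_n$. Reading the slope backwards, the terminal piece is a stopped Bessel process independent of the height. So these three objects are independent.

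Let $\mathcal G$ be generated by the central $r$-slope with its position, the heights of all $r$-slopes, and the $h_n$-pictures at $z_0(r)$ and $z_1(r)$. We have shown that, given $\mathcal G$, the $h_n$-pictures at $z_k(r)$, $k\ne0,1$, are i.i.d.\ stopped two-sided Bessel processes.

For $s\le r$, the $s$-extrema in $[z_0(r),z_1(r)]$ are determined by the central slope, and they include $z_0(s)$ and $z_1(s)$. For $s>r$, the heights determine which $z_k(r)$ are $s$-extrema. Hence the whole sequence $(s_j)$ and the events $\Gamma_j$, $j\le n$, are $\mathcal G$-measurable. Moreover, each $x_j$ or $m_j$ is either a $\mathcal G$-measurable interior point of the central slope, or equals $z_k(r)$ for a $\mathcal G$-measurable index $k$. In the first case, for $j<n$ and on $\Gamma_j$, its $h_j$-picture lies inside the central slope.

The points $x_j,m_j$, $j\ge1$, are all distinct. So, given $\mathcal G$ and on $\Gamma_n$, the pictures used for $R_n,R_n'$ are two members of the i.i.d.\ family that were not used for any $j<n$. Consequently, given $(s_j)_{j\ge1}$ and $(R_j,R_j')_{j<n}$, the processes $R_n,R_n'$ are independent two-sided Bessel processes. Induction on $n$ completes the proof.
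\end{proof}

\begin{lemma}\label{tails}
Let $\zeta:=2\xi Y(Z+\tilde Z)$, where the four variables are independent and $Y,\tilde Z$ are copies of $Z$. Then $Z$ has an exponential moment, and:

\textup{1.} $\PP(4/\sqrt Z\ge y)\asymp ye^{-y^2/2}$ for $y\ge1/2$.

\textup{2.} $\PP(\zeta<a)\asymp\min(a,1)$ for $a>0$.

\textup{3.} $\PP\big(\zeta>\frac{128}{27j_0^4}a^3\big)\asymp a^5e^{-a}$ for $a\ge1/2$.
\end{lemma}

\begin{proof}
By a result of Le Gall, recalled after Theorem 1.1 in \cite{AD}, $Z$ has the law of $4(\eta+\eta')$, where $\eta,\eta'$ are independent exit times from the unit disc of planar Brownian motion started at the center. The eigenfunction expansion in the disc gives $\PP(\eta>u)\asymp e^{-j_0^2u/2}$ for $u\ge0$. In particular $Z$ has an exponential moment.

1. Planar Brownian motion is outside the disc at time $u$ with probability $e^{-1/(2u)}$. By L\'evy's inequality, $e^{-1/(2u)}\le\PP(\eta\le u)\le2e^{-1/(2u)}$. Hence, by Laplace's method, for $u\le16$,
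\[
\PP(\eta+\eta'\le u)\asymp\frac1u\int_0^1w^{-2}\exp\Big(-\frac1{2uw(1-w)}\Big)dw\asymp u^{-1/2}e^{-2/u}.
\]
Take $u=4/y^2$.

2. Condition on $Y(Z+\tilde Z)$, whose reciprocal has finite mean by part 1, and use $\PP(\xi<u)\asymp\min(u,1)$.

3. Comparability of upper tails is preserved by sums and products of independent positive variables. So the tail of $\zeta$ is comparable to that of $128j_0^{-4}\xi\gamma_2\gamma_4$, where the factors are independent and $\gamma_k$ has the gamma law of shape $k$ and scale $1$. For $w\ge1/6$, Laplace's method at the point $(1,1)$ gives
\[
\PP(\xi\gamma_2\gamma_4>w^3)=\frac{w^6}6\int_0^\infty\!\!\int_0^\infty yz^3e^{-w(y+z+1/(yz))}\,dy\,dz\asymp w^5e^{-3w}.
\]
Take $w=a/3$.
\end{proof}

\end{document}
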